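\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zeros of $bt$-monotone Hurwitz numbers in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulter and Do conjectured that for every real $b\neq0,-1$ the $bt$-monotone Hurwitz numbers are real-rooted polynomials in $t$, and that they interlace when a part of the profile is increased by one. We prove both conjectures for all profiles of size $d$ in all genera $g\geq C_0\,d\log d$, where $C_0$ is an absolute constant. In particular, the bound does not depend on $b$ and covers the negative values of the Jack parameter. We locate the zeros up to an exponentially small error. We also prove both conjectures for a single cycle of any length on the projective plane. The conjectures in full generality remain open.
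\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Monotone Hurwitz numbers count factorizations of a permutation into transpositions whose larger entries weakly increase. They were introduced in~\cite{GGN} as the coefficients of the expansion of the HCIZ integral. They have two known deformations. The first one, with a parameter $t$, records the number of distinct larger entries and governs integration over complex Grassmannians~\cite{CDM}. The second one, with a parameter $b$, replaces Schur functions by Jack functions and brings in non-orientable surfaces~\cite{ChD,BCD}. Their common generalization, the \emph{$bt$-monotone Hurwitz numbers}, was defined in~\cite{CD}. The value $b=1$ corresponds to real Grassmannians.

In the present paper we study these numbers as polynomials in $t$. We prove that their zeros are real, simple, and interlacing as soon as the genus exceeds a constant multiple of $d\log d$, where $d$ is the degree of the covering, simultaneously for all real $b\ne0,-1$.

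\subsection{Perspective and results}

The known results on the zeros fall into the following groups.
\begin{description}
\item[The orientable case] For $b=0$ real-rootedness and interlacing were conjectured by Coulter, Do, and Moskovsky~\cite[Conjectures 3.13 and 3.14]{CDM}, who settled the case of a single cycle in genus zero. Zuo and Luo~\cite{ZL} proved real-rootedness in genus zero for all profiles.
\item[Large genus] For a fixed degree, the growth of Hurwitz numbers in the genus is dictated by the one-row and one-column diagrams. This mechanism is classical, see~\cite{ALR} for a recent general treatment. The limiting behavior of the zeros for $b=0$ is discussed in~\cite{CDM} and in two preprints quoted in~\cite{ZL}. According to~\cite{ZL}, one of them reports real-rootedness for $b=0$ in all genera for $4\le d\leq10$.
\item[General $b$] On the basis of computer experiments, Coulter and Do~\cite{CD} extended both conjectures to all real $b\neq 0,-1$, see Conjecture~\ref{con:CD} below. We are not aware of an earlier proof for an infinite family of positive genus with $b\neq0$.
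\end{description}

Our main result, Theorem~\ref{thm:main}, proves the conjectures of Coulter and Do in the range $g\geq C_0\,d\log d$. Thus for each $d$ only finitely many polynomials in $b$ and $t$ remain to be examined. We do not prove the conjectures in full. Below this range our only result is Proposition~\ref{prop:RP2} on the projective plane.

The one-row and one-column diagrams give the main term for every $b$, but three things obstruct a uniform estimate. The terms of the Jack expansion have poles at negative rational values of $1+b$, which cancel only in the total sum. The two leading terms blow up at $b=-2$. Finally, in half-integer genus they cancel each other as $b\to0$. We deal with all three by estimating the expansion for complex $b$ and applying the maximum principle. The bound $d\log d$ comes from an estimate in which every box outside the longest row or column costs only a power of $d$. This way of organizing a sum over diagrams is borrowed from the work of Diaconis and Shahshahani on random transpositions~\cite{DS}.

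\subsection{Organization of the paper}
Section~\ref{sec:review} contains the definitions and the statement of the main theorem. In Section~\ref{sec:Jack} we estimate Jack functions with a complex parameter. In Section~\ref{sec:leading} we isolate the leading term and bound the remainder. Section~\ref{sec:zeros} completes the proof. Section~\ref{sec:example} treats the projective plane.

\subsection{Notation}
\begin{itemize}
\item $\mu$ is a partition of $d$ with $n$ parts, $g\in\frac12\mathbb Z_{\geq0}$, and
\[
r\coloneqq 2g-2+n+d,\qquad m\coloneqq d-1.
\]
\item $\ell(\nu)$ is the length of a partition $\nu$, $p_\nu$ is the power sum symmetric function, and $z_\nu$ is the order of the centralizer of a permutation of type $\nu$.
\item For a box $\square$ of a Young diagram, $x$ and $y$ are its column and row numbers, and $a$ and $l$ are its arm and leg lengths.
\item $[u^k]$ extracts the coefficient of $u^k$.
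\item $C$ denotes a positive absolute constant that may change from one occurrence to the next. The constant $C_0$ is chosen after all of them.
\end{itemize}

\section{Review of $bt$-monotone Hurwitz numbers}\label{sec:review}

\subsection{Definition and the main statement}

Put $\alpha=1+b$. Let $J_\lambda=\sum_\nu\theta^\lambda_\nu(\alpha)p_\nu$ be the Jack function in the integral normalization~\cite[Section VI.10]{Mac}, and let
\[
j_\lambda=\prod_{\square\in\lambda}(\alpha a+l+1)(\alpha a+l+\alpha),\qquad c_b(\square)=\alpha(x-1)-(y-1).
\]

\begin{definition}
The $bt$-monotone Hurwitz numbers are
\begin{equation}\label{eq:defH}
H_{g,\mu}(t)\coloneqq\alpha\, z_\mu\,[\hbar^rp_\mu]\log\sum_\lambda\frac{J_\lambda}{j_\lambda}\prod_{\square\in\lambda}\frac{1-(1-t)\hbar c_b(\square)}{1-\hbar c_b(\square)}.
\end{equation}
\end{definition}

For $b\neq-1$ this differs from the definition in~\cite{CD} by a nonzero factor that does not depend on $t$. We use the theorem of Chapuy and Do\l\k{e}ga~\cite{ChD} that connected weighted $b$-Hurwitz numbers are polynomial in $b$. In our case it states that \emph{the expression~\eqref{eq:defH} is a polynomial in $b$ and $t$}.

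A real-rooted polynomial \emph{interlaces} a real-rooted polynomial of degree one higher if their zeros weakly alternate.

\begin{conjecture}[\cite{CD}]\label{con:CD}
For every $b\in\mathbb R\setminus\{0,-1\}$ the polynomial $H_{g,\mu}(t)$ is real-rooted. It interlaces $H_{g,\nu}(t)$ whenever $\nu$ is obtained by increasing one part of $\mu$ by one.
\end{conjecture}

For $d=1$ and $g>0$ the polynomial is zero, so we assume $d\geq2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\mu\vdash d\geq2$ and $g\geq C_0\,d\log d$. Let $b\neq-1$ be real, and assume that $b\neq0$ if $g\notin\mathbb Z$.
\begin{enumerate}
\item The polynomial $H_{g,\mu}(t)$ has degree $d-1$. It has a simple zero at $t=0$ and $d-2$ simple negative zeros $t_1<\dots<t_{d-2}$, which satisfy
\begin{equation}\label{eq:location}
\Bigl|\frac1{1-t_i}-\frac i{d-1}\Bigr|<e^{-g/(20d)}.
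\end{equation}
\item For every partition $\nu$ of $d+1$ the polynomial $H_{g,\mu}$ interlaces $H_{g,\nu}$, and their only common zero is $t=0$.
\end{enumerate}
\end{theorem}

\subsection{Homogeneous form}

Write $\alpha=-\ep_1/\ep_2$ and $c(\square)=(x-1)\ep_1+(y-1)\ep_2$, and define
\begin{align*}
\hat J_\lambda&=\sum_\nu(-\ep_2)^{|\lambda|-\ell(\nu)}\theta^\lambda_\nu(\alpha)\,p_\nu,
&
\hat\jmath_\lambda&=\prod_{\square\in\lambda}\bigl(a\ep_1-(l+1)\ep_2\bigr)\bigl((a+1)\ep_1-l\ep_2\bigr).
\end{align*}
We need two standard formulas~\cite[Section VI.10]{Mac}:
\begin{equation}\label{eq:standard}
J_{(N)}=N!\sum_{\rho\vdash N}\alpha^{N-\ell(\rho)}\frac{p_\rho}{z_\rho},
\qquad
\theta^{\lambda'}_\nu(\alpha)=(-\alpha)^{|\lambda|-\ell(\nu)}\theta^\lambda_\nu(1/\alpha).
\end{equation}
By the second one, transposition of $\lambda$ acts on $\hat J_\lambda$ by the exchange $\ep_1\leftrightarrow\ep_2$. The same is evidently true for $\hat\jmath_\lambda$ and for the contents $c(\square)$. Put
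\begin{equation}\label{eq:defK}
K(v;\ep_1,\ep_2)\coloneqq-\ep_1\ep_2\,z_\mu\,[\hbar^rp_\mu]\log\sum_\lambda\frac{\hat J_\lambda}{\hat\jmath_\lambda}\prod_{\square\in\lambda}\frac{v-\hbar c(\square)}{1-\hbar c(\square)},
\end{equation}
so that
\begin{equation}\label{eq:HK}
H_{g,\mu}(t)=(1-t)^dK\Bigl(\frac1{1-t};\alpha,-1\Bigr).
\end{equation}

\begin{lemma}\label{lem:K}
The function $K$ is a symmetric homogeneous polynomial of degree $2g$ in $\ep_1,\ep_2$. As a polynomial in $v$ it has degree at most $d$ and vanishes at $v=0$ and $v=1$. If $2g$ is odd, then $K(v;1,-1)=0$.
\end{lemma}

\begin{proof}
Symmetry follows from transposition. Every term of~\eqref{eq:defK} is homogeneous of degree $2+(d-n)-2d+r=2g$. Polynomiality in $b$ means that the denominator of $K$ is a power of $\ep_2$. By symmetry it is also a power of $\ep_1$, so it is constant.

The corner box of any diagram gives a factor $v$. At $v=1$ the sum in~\eqref{eq:defK} does not depend on $\hbar$, while $r\ge1$. Finally, $K(v;1,-1)=K(v;-1,1)=(-1)^{2g}K(v;1,-1)$.
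\end{proof}

From now on $\ep_1=1$ and $\ep_2=\xi$. By Lemma~\ref{lem:K}, for real $\alpha\ne0$ the polynomial $K(v;\alpha,-1)$ is a nonzero multiple of $K(v;1,\xi_0)$, where
\begin{equation}\label{eq:xi0}
\xi_0=-1/\alpha\quad\text{if }|\alpha|\geq1,\qquad \xi_0=-\alpha\quad\text{if }|\alpha|<1.
\end{equation}
Thus $\xi_0\in[-1,1]$. The endpoints $\xi_0=-1$ and $\xi_0=1$ correspond to $b=0$ and $b=-2$.

\subsection{Expansion over tuples of diagrams}

Expanding the logarithm and substituting $\hbar=1/w$, we obtain
\begin{equation}\label{eq:expansion}
K(v;1,\xi)=\xi\sum_{\bl}\frac{(-1)^{s}}s\,\frac{W_\bl(\xi)}{2\pi i}\oint w^{r-1}R_\bl(w)\,dw .
\end{equation}
Here $\bl=(\lambda^1,\dots,\lambda^s)$ runs over ordered tuples of nonempty diagrams of total size $d$,
\[
W_\bl(\xi)=z_\mu[p_\mu]\prod_{i=1}^s\frac{\hat J_{\lambda^i}}{\hat\jmath_{\lambda^i}},
\qquad
R_\bl(w)=\prod_{\square\in\bl}\frac{vw-c(\square)}{w-c(\square)},
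\]
and the contour surrounds all contents. Transposing all members of a tuple, we get
\begin{equation}\label{eq:Wdual}
W_\bl(\xi)=\xi^{-d-n}\,W_{\bl'}(1/\xi).
\end{equation}

\section{Jack functions with a complex parameter}\label{sec:Jack}

In this section and the next one we assume $d\geq3$ and put $\eta\coloneqq1/(100d^2)$.

\begin{definition}
We call $\xi\in\mathbb C$ \emph{non-resonant} if $|\xi|\leq2$ and $|a-l\xi|\geq\eta/2$ for all integers $0\leq a,l\leq d$ that are not both zero.
\end{definition}

For such $\xi$ we have $|\alpha|=1/|\xi|\leq d^C$.

\subsection{The Knop--Sahi formula}

Let $T$ be a labeling of the boxes of $\lambda$ by positive integers, and let $T(y,x)$ be the label in row $y$ and column $x$. The labeling is \emph{admissible} if $T(y,x)\neq T(y',x)$ for $y'\neq y$, and $T(y,x)\neq T(y',x-1)$ for $y'<y$, $x>1$. A box is \emph{critical} if it has the same label as its left neighbor. Knop and Sahi~\cite[Theorem 5.1]{KS} proved that
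\begin{equation}\label{eq:KS}
J_\lambda(X_1,X_2,\dots)=\sum_{T\text{ admissible}}\ \prod_{\square\text{ critical}}\bigl(\alpha(a+1)+l+1\bigr)\prod_{\square\in\lambda}X_{T(\square)}.
\end{equation}
We pass from this formula to power sums by inclusion--exclusion, as in~\cite{HW}.

\subsection{Diagrams with a long row}

\begin{lemma}\label{lem:one}
Let $\xi$ be non-resonant and $1\le|\lambda|\leq d$. Put $L=\max(\lambda_1-\lambda_2-1,0)$ and $\kappa=|\lambda|-L\geq1$. Then for every $\nu\vdash|\lambda|$
\[
\bigl|z_\nu[p_\nu]\,\hat J_\lambda/\hat\jmath_\lambda\bigr|\leq d^{C\kappa}/L!\,.
\]
\end{lemma}

\begin{proof}
Call the last $L$ boxes of the first row the \emph{tail} and the other $\kappa$ boxes the \emph{head}.

We start with the denominator. Each box of the head contributes at least $(\eta/2)^2$ to $|\hat\jmath_\lambda|$. The tail contributes $\prod_{a=0}^{L-1}(a+1)|a-\xi|$. Use $|a-\xi|\geq\eta/2$ for $a\leq2$ and $|a-\xi|\geq a-2$ for $a\geq3$. This gives
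\begin{equation}\label{eq:hook}
|\hat\jmath_\lambda|\geq d^{-C\kappa}L!^2.
\end{equation}

Now consider~\eqref{eq:KS}. No admissibility condition involves the tail. A box of the tail with arm $a$ has weight $1+\alpha(a+1)\chi$, where $\chi$ is the indicator that it is critical. Fix the labels in the head, and let $i$ be the label of its last box in the first row. Expand the product of the weights in the tail. Let $u$ be the number of consecutive boxes at the left end of the tail for which the second summand is chosen. The other $L-u$ boxes form an independent row. So the sum over the labels in the tail is
\begin{equation}\label{eq:tail}
\sum_{u=0}^L\frac{\alpha^uL!}{(L-u)!}X_i^uJ_{(L-u)}
=L!\sum_{|\rho|\leq L}\alpha^{L-\ell(\rho)}X_i^{L-|\rho|}\frac{p_\rho}{z_\rho},
\end{equation}
where we used~\eqref{eq:standard}.

The weight of the head, including the indicator of admissibility, is at most $d^{C\kappa}$ in absolute value. It depends only on the partition of the head into sets of boxes with equal labels. By M\"obius inversion in the lattice of set partitions of the head, it equals
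\[
\sum_\pi c_\pi\cdot\mathbf 1(T\text{ is constant on each block of }\pi).
\]
The lattice has at most $\kappa^\kappa$ elements and its M\"obius function is bounded by $\kappa!$. Hence $\sum_\pi|c_\pi|\leq d^{C\kappa}$.

Multiply by~\eqref{eq:tail} and by the monomial of the head, and sum over the labels in the head. A pair $(\pi,\rho)$ gives $L!\,c_\pi\alpha^{L-\ell(\rho)}p_\rho/z_\rho$ times a product of at most $\kappa$ power sums, whose indices are determined by $\pi$ and $|\rho|$. So for fixed $\nu$ and $\pi$ at most $d$ partitions $\rho$ contribute to $[p_\nu]$, and each of them is obtained from $\nu$ by deleting at most $\kappa$ parts. Deleting a part divides $z_\nu$ by at most $d$, so $z_\nu/z_\rho\leq d^\kappa$. Finally,
\[
\bigl|(-\xi)^{|\lambda|-\ell(\nu)}\alpha^{L-\ell(\rho)}\bigr|=|\xi|^{\kappa-(\ell(\nu)-\ell(\rho))}\leq2^\kappa.
\]
Therefore $|z_\nu[p_\nu]\hat J_\lambda|\leq d^{C\kappa}L!$. Together with~\eqref{eq:hook} this proves the lemma.
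\end{proof}

\begin{corollary}\label{cor:W}
Let $\xi$ be non-resonant. If a member of $\bl$ has a row of length at least $d-k$, then $|W_\bl(\xi)|\leq d^{C(k+1)}/d!$.
\end{corollary}

\begin{proof}
For this member $L\geq d-2k-1$ and $\kappa\leq2k+1$. The other members have total size at most $k$. So the product of the bounds of Lemma~\ref{lem:one} over all members is at most $d^{C(k+1)}/d!$. It has to be multiplied by
\[
z_\mu[p_\mu]\prod_{i=1}^s\sum_{\nu\vdash|\lambda^i|}\frac{p_\nu}{z_\nu}.
\]
This is a value of the permutation character of $S_d$ on the cosets of $\prod_iS_{|\lambda^i|}$. It is at most $d!/\prod_i|\lambda^i|!\leq d^k$.
\end{proof}

\section{The leading term and the remainder}\label{sec:leading}

\subsection{The leading term}

Denote
\[
Q(v)\coloneqq\frac1{m!}\prod_{i=0}^m(mv-i),\qquad f(\xi)\coloneqq\prod_{a=1}^m\frac1{a-\xi}.
\]
For the tuple that consists of the single row $(d)$, Equation~\eqref{eq:standard} gives $-\xi W_\bl=f(\xi)$. So the residue at its extreme content $w=m$ contributes $m^{r-1}Q(v)f(\xi)$ to~\eqref{eq:expansion}. By~\eqref{eq:Wdual}, the residue at the extreme content $w=m\xi$ of the single column $(1^d)$ contributes $m^{r-1}Q(v)\,\xi^{2g}f(1/\xi)$.

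\begin{definition}
A point $\xi_0\in[-1,1]$ is \emph{inner} if $|\xi_0|\leq1-\frac1{2m}$, and \emph{outer} otherwise. For $\xi$ close to $\xi_0$ we put
\[
\Phi(\xi)\coloneqq\begin{cases}f(\xi),&\xi_0\text{ inner},\\ f(\xi)+\xi^{2g}f(1/\xi),&\xi_0\text{ outer},\end{cases}
\]
and define the remainder by
\begin{equation}\label{eq:E}
E(v,\xi)\coloneqq K(v;1,\xi)-m^{r-1}Q(v)\Phi(\xi).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is holomorphic on the disc $|\xi-\xi_0|\leq5\eta$. Assume $2g\geq5m$. If $2g$ is odd and $\xi_0$ is outer and negative, then $\Phi(\xi_0)\geq(1+\xi_0)/d!$. In all other cases $\Phi(\xi_0)\geq1/d!$.
\end{lemma}

\begin{proof}
On $[-1,1)$ we have $f\geq1/d!$. In the inner case the disc lies in $|\xi|<1$, and there is nothing more to prove. In the outer case $|\xi_0|>3/4$, and
\[
\Phi(\xi)=f(\xi)\bigl(1-\xi^{2g}\psi(\xi)\bigr),\qquad\psi(\xi)=\xi^m\prod_{a=2}^m\frac{a-\xi}{a\xi-1}.
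\]
The only possible pole in the disc is the simple pole of $f$ at $\xi=1$. It cancels because $\psi(1)=1$.

For $\xi_0=-u<0$ we have $u(a+u)\leq au+1$, so $-u\leq\psi(\xi_0)<0$. Thus $1-\xi_0^{2g}\psi(\xi_0)$ is at least $1$ for even $2g$, and at least $1-u$ for odd $2g$.

For $3/4<\xi_0<1$ and $a\ge2$ we have
\[
0<\frac{a-\xi_0}{a\xi_0-1}=1+\frac{(a+1)(1-\xi_0)}{a\xi_0-1}\leq1+6(1-\xi_0)\leq\xi_0^{-6}.
\]
Hence $\xi_0^{2g}\psi(\xi_0)\leq\xi_0^{2g+6-5m}\leq\xi_0$, and $\Phi(\xi_0)\geq(1-\xi_0)f(\xi_0)\geq1/m!$. The case $\xi_0=1$ follows by continuity.
\end{proof}

\subsection{An auxiliary product}

For $u\in\mathbb C$ put $A(u)\coloneqq\prod_{i=0}^m(1+|u-i|)$. Note that $A(m)=d!$.

\begin{lemma}\label{lem:A}
We have $A(u')\leq d^{C|u-u'|}A(u)$. If $S\subseteq\{0,\dots,m\}$ and $|u-i|\geq1/25$ for all $i\in S$, then
\[
\prod_{i\in S}|u-i|\geq d^{-C}\prod_{i\in S}(1+|u-i|).
\]
\end{lemma}

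\begin{proof}
We have $\sum_{i=0}^m(1+|u-i|)^{-1}\leq2(1+\log d)$. It remains to multiply, respectively, the inequalities
\[
\frac{1+|u'-i|}{1+|u-i|}\leq\exp\frac{|u-u'|}{1+|u-i|},\qquad
\frac{1+|u-i|}{|u-i|}\leq\exp\frac{26}{1+|u-i|}\quad(i\in S).\qedhere
\]
\end{proof}

\subsection{Estimate of the remainder}

\begin{proposition}\label{prop:E}
Let $r\geq C_0\,d\log d$ with $C_0$ large enough. Then for all $\xi_0\in[-1,1]$, $|\xi-\xi_0|\leq2\eta$, and $v\in[0,1]$ we have
\begin{equation}\label{eq:Ebound}
|E(v,\xi)|\leq M(v)\,e^{-r/(30d)},\qquad M(v)\coloneqq m^{r-1}\frac{A(mv)}{d!^2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a circle of non-resonant values.}
Distinct fractions $a/l$ with $0\leq a\leq d$, $1\leq l\leq d$ are at least $100\eta$ apart. So at most one of them lies within $6\eta$ of $\xi_0$. Consider the circle centered at $\xi_0$ of radius $5\eta$ if there is such a fraction within $3\eta$ of $\xi_0$, and of radius $2\eta$ otherwise. On this circle
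\begin{equation}\label{eq:circle}
|a-l\xi|\geq\eta\qquad\text{for all integers }0\leq a,l\leq d\text{ not both zero.}
\end{equation}
By Lemmas~\ref{lem:K} and~\ref{lem:Phi}, the function $E$ is holomorphic in $\xi$ on the closed disc bounded by the circle. By the maximum principle it suffices to prove~\eqref{eq:Ebound} on the circle. Fix $\xi$ on it. Since $5d\eta\leq1/40$, every content satisfies
\begin{equation}\label{eq:contents}
|\Im c(\square)|\leq\tfrac1{40},\qquad|c(\square)|\leq x+y-2+\tfrac1{40}.
\end{equation}

\emph{Step 2: contours.}
The remainder $E$ is the sum~\eqref{eq:expansion} with one or two residues omitted. These are the residue at $w=m$ for the single row and, in the outer case, the residue at $w=m\xi$ for the single column. For a tuple $\bl$ let $c_-\leq0\leq c_+$ be the extreme real parts of its contents that are not omitted. We integrate over the boundary $\gamma_\bl$ of the rectangle
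\[
c_--\tfrac1{10}\leq\Re w\leq c_++\tfrac1{10},\qquad|\Im w|\leq\tfrac1{10}.
\]
An omitted content has $|\Re c|\geq m-\frac12-\frac1{40}$, while the corresponding rectangle lies in $|\Re w|\leq m-\frac78$. Thus $\gamma_\bl$ surrounds exactly the required poles. Its distance from every content of $\bl$ is at least $1/20$.

Let $d-k$ be the greatest length of a row or a column in $\bl$, so that $0\le k\le m$. For $w\in\gamma_\bl$ put $\sigma=m-|w|$. We claim that
\begin{equation}\label{eq:sigma}
\sigma\geq\tfrac14\qquad\text{and}\qquad\sigma\geq\tfrac1{12}(k+1).
\end{equation}
A box in a first row or a first column has $x+y-2\leq m-k$. Any other box has $x,y\geq2$ and $xy\leq d$. This forces $d\geq4$ and
\begin{equation}\label{eq:interior}
x+y-2\leq\tfrac12xy\leq\tfrac12d\leq\tfrac23m.
\end{equation}
So always $x+y-2\leq m-k/3$. Since $|w|\leq\max(c_+,-c_-)+\frac15$, we get $\sigma\geq k/3-1/4$ from~\eqref{eq:contents}. Further, every content that is not omitted has $x+y-2\leq m-1$, with one exception. The exception is the content $m\xi$ in the inner case, and there $|m\xi|\leq m-\frac12+\frac1{40}$. This gives $\sigma\geq1/4$. The two bounds together imply~\eqref{eq:sigma}.

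\emph{Step 3: the integrand.}
We show that for $w\in\gamma_\bl$
\begin{equation}\label{eq:integrand}
|W_\bl(\xi)|\leq\frac{d^{C\sigma}}{d!},\qquad|R_\bl(w)|\leq d^{C\sigma}\frac{A(mv)}{d!}.
\end{equation}
Each factor of $R_\bl$ is at most $60d$ in absolute value, and $A\ge1$. So for $\sigma\geq m/4$ the second inequality is immediate, and the first one follows from Corollary~\ref{cor:W} applied to any row.

Let $\sigma<m/4$. By the definition of $\gamma_\bl$, there is a content $c$ such that $\Re c$ has the sign of $\Re w$ and $|\Re c|\geq m-\sigma-\frac15$. Its box satisfies
\[
x+y-2>m-\sigma-\tfrac14>\tfrac14(3d-4).
\]
For $d\geq4$ the right hand side is at least $d/2$. So, by~\eqref{eq:interior}, this box lies in a first row or a first column. Hence $\bl$ has $N$ boxes in one row or column with contents $0,\omega,\dots,(N-1)\omega=c$, where $\omega\in\{1,\xi\}$. We have
\begin{equation}\label{eq:line}
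d-N\leq\sigma+\tfrac14\leq2\sigma,\qquad
m-\sigma-\tfrac15\leq m|\Re\omega|\leq m+\tfrac1{40}.
\end{equation}
In particular, $|\omega|\geq\max(\frac35,1-\frac{2\sigma}m)$, and therefore $|\omega|^{-d-n}\leq e^{C\sigma}$.

If $\omega=1$, the first inequality in~\eqref{eq:integrand} follows from Corollary~\ref{cor:W}. If $\omega=\xi$, then $1/\xi$ is non-resonant by~\eqref{eq:circle}. In this case we apply the corollary to $\bl'$ and use~\eqref{eq:Wdual}.

For the second inequality put $u=w/\omega$. The numbers $\Re w$ and $\Re\omega$ have the same sign, and $m-\sigma-\frac1{10}\leq|\Re w|\leq m-\sigma$. With~\eqref{eq:line} this gives $|w-m\omega|\leq\sigma+\frac14\leq2\sigma$, so $|u-m|\leq4\sigma$. Also $|u-i|\geq1/25$ for $0\leq i<N$. At most $2\sigma$ factors of $R_\bl(w)$, and of $A(u)$, do not correspond to $0\le i<N$, and each of them is at most $d^C$. Thus Lemma~\ref{lem:A} gives
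\[
|R_\bl(w)|\leq d^{C\sigma}\prod_{i=0}^{N-1}\frac{|vu-i|}{|u-i|}
\leq d^{C\sigma}\frac{A(vu)}{A(u)}
\leq d^{C\sigma}\frac{A(mv)}{A(m)}.
\]
This proves~\eqref{eq:integrand}.

\emph{Step 4: summation.}
Since $r\geq d$, we have
\[
|w|^{r-1}\leq m^{r-1}e^{-\sigma(r-1)/m}\leq m^{r-1}e^{-\sigma r/d}.
\]
The length of $\gamma_\bl$ is at most $Cd$. By~\eqref{eq:sigma} and~\eqref{eq:integrand}, for large $C_0$ the contribution of $\bl$ to $E$ is at most
\[
M(v)\max_{\sigma\geq(k+1)/12}d^{C\sigma}e^{-\sigma r/d}\leq M(v)\,e^{-(k+1)r/(24d)}.
\]
Deleting a longest row or column from $\bl$ leaves a tuple of total size $k$ with one marked member, which may be empty. There are at most $3^k$ tuples of nonempty diagrams of total size $k$. So at most $2(2k+1)3^k$ tuples $\bl$ have a given value of $k$. Summing over $k\geq0$, we obtain~\eqref{eq:Ebound} for large $C_0$.
\end{proof}

\section{Real-rootedness and interlacing}\label{sec:zeros}

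\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\xi_0$ by~\eqref{eq:xi0}. By assumption, $\xi_0\neq-1$ if $2g$ is odd.

For $d=2$ the two extreme residues exhaust~\eqref{eq:expansion}, and
\[
K(v;1,\xi)=v(v-1)(1+\xi+\dots+\xi^{2g}).
\]
So $H_{g,\mu}$ is a nonzero multiple of $t$, which is the first statement in this case.

Let $d\geq3$. Note that $r\geq2g$. We first show that for $v\in[0,1]$
\begin{equation}\label{eq:relative}
|E(v,\xi_0)|\leq\eta^{-1}e^{-r/(30d)}\,M(v)\,d!\,\Phi(\xi_0),\qquad\Phi(\xi_0)>0.
\end{equation}
This follows directly from Proposition~\ref{prop:E} and Lemma~\ref{lem:Phi}, unless $2g$ is odd and $0<1+\xi_0<\eta$. In that case both $\xi_0$ and $-1$ are outer, so they define the same function $E$. Both terms of~\eqref{eq:E} vanish at $\xi=-1$. Apply Proposition~\ref{prop:E} on the disc $|\xi+1|\leq2\eta$. The Schwarz lemma gives
\[
|E(v,\xi_0)|\leq\frac{1+\xi_0}{2\eta}\,M(v)\,e^{-r/(30d)},
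\]
and~\eqref{eq:relative} follows from Lemma~\ref{lem:Phi} again.

Put $\delta=e^{-g/(20d)}$. For large $C_0$ we have $\delta<1/(2d^2)$. Let $v=i/m\pm\delta$ with $1\leq i\leq m-1$. Then $|mv-i|=m\delta$, and $mv$ is at distance at least $1/2$ from all other integers. By Lemma~\ref{lem:A},
\[
m^{r-1}|Q(v)|\geq d^{-C}\delta\,M(v)\,d!\,.
\]
Together with~\eqref{eq:relative} this gives, for large $C_0$,
\[
\frac{|E(v,\xi_0)|}{m^{r-1}|Q(v)|\,\Phi(\xi_0)}\leq d^Ce^{g/(20d)-g/(15d)}<1.
\]
So $K(v;1,\xi_0)$ has the sign of $Q(v)$ at these points. Since $Q$ changes sign at $i/m$, the polynomial $K(v;1,\xi_0)$ is nonzero and vanishes in each of the $d-2$ disjoint intervals $(i/m-\delta,i/m+\delta)\subset(0,1)$. By Lemma~\ref{lem:K} it also vanishes at $0$ and $1$ and has degree at most $d$. Hence these are all its zeros, and they are simple. The first statement now follows from~\eqref{eq:HK}.

For the second statement, increase $C_0$ so that the first one applies also to partitions of $d+1$, with the error in~\eqref{eq:location} less than $1/(2d^2)$. For $1\leq i\leq d-2$ we have
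\[
\frac id<\frac i{d-1}<\frac{i+1}d,
\]
and both gaps exceed $1/d^2$. The function $t\mapsto1/(1-t)$ is increasing for $t<0$. So the negative zeros $t'_i$ of $H_{g,\nu}$ satisfy
\[
t'_1<t_1<t'_2<\dots<t_{d-2}<t'_{d-1}<0.
\]
The only other zero of either polynomial is $t=0$.
\end{proof}

\begin{remark}
The last step uses only~\eqref{eq:location}. So the two polynomials interlace even if they are taken at different values of $b$ and in different genera, as long as both lie in the range of the theorem.
\end{remark}

\section{Example: a single cycle on the projective plane}\label{sec:example}

In low genus the leading term of Section~\ref{sec:leading} does not dominate. The first non-orientable case can be treated by an explicit formula instead. Let $T_d$ and $P_d$ be the Chebyshev polynomial of the first kind and the Legendre polynomial, and put $F_d\coloneqq T_d-P_d$.

\begin{proposition}\label{prop:RP2}
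For $d\geq2$ we have
\begin{equation}\label{eq:RP2}
H_{1/2,(d)}(t)=\frac b2\,(1-t)^dF_d\Bigl(\frac{1+t}{1-t}\Bigr).
\end{equation}
For real $b\neq0$ this polynomial has $d-1$ simple real zeros and interlaces $H_{1/2,(d+1)}$.
\end{proposition}

\begin{proof}
Put $Y_g=\sum_{d\geq1}H_{g,(d)}X^d$. For one cycle in genera $0$ and $1/2$, the cut-join-flip recursion of~\cite{CD} takes the following form in the normalization~\eqref{eq:defH}:
\begin{align*}
Y_0&=X+(t-1)XY_0+Y_0^2,\\
Y_{1/2}&=(t-1)XY_{1/2}+2Y_0Y_{1/2}+b\,(X\partial_X-1)Y_0.
\end{align*}
The first equation gives $2Y_0=1+(1-t)X-B$, where $B^2=1-2(1+t)X+(1-t)^2X^2$ and $B(0)=1$. The second one then gives
\[
Y_{1/2}=\frac b2\Bigl(\frac{1-(1+t)X}{B^2}-\frac1B\Bigr).
\]
The two fractions are the generating functions of $T_d(u)$ and $P_d(u)$ in the variable $(1-t)X$, where $u=(1+t)/(1-t)$. This proves~\eqref{eq:RP2}.

The polynomial $F_d$ vanishes at $u=\pm1$. Since $|P_d|<1$ on $(-1,1)$, it has sign $(-1)^i$ at $u=\cos(i\pi/d)$ for $1\leq i\leq d-1$. So its remaining zeros $u_1>\dots>u_{d-2}$ are simple and lie between consecutive points of this sequence. Both $F_d'(u_i)$ and $T_d'(u_i)$ have sign $(-1)^i$.

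The classical identities
\[
T_{d+1}=uT_d+\frac{u^2-1}dT_d',\qquad P_{d+1}=uP_d+\frac{u^2-1}{d+1}P_d'
\]
imply
\[
F_{d+1}=uF_d+\frac{u^2-1}{d+1}\Bigl(F_d'+\frac{T_d'}d\Bigr).
\]
Hence $F_{d+1}(u_i)$ has sign $(-1)^{i+1}$. For $d\geq3$ this gives a zero of $F_{d+1}$ between any two consecutive $u_i$. Since $F_{d+1}(1)=0$ and $F_{d+1}'(1)=d(d+1)/2>0$, there is one more zero in $(u_1,1)$. By parity there is one in $(-1,u_{d-2})$. These are all $d-1$ zeros of $F_{d+1}$ in $(-1,1)$.

The substitution in~\eqref{eq:RP2} maps $t\in(-\infty,0]$ increasingly onto $u\in(-1,1]$, and the simple zero at $u=-1$ lowers the degree by one. This proves the proposition for $d\geq3$. For $d=2$ the only zero is $t=0$, and interlacing is immediate.
\end{proof}

\begin{thebibliography}{CDM25}

\bibitem[ALR26]{ALR} D.~Accadia, D.~Lewa\'nski, and G.~Ruzza. \emph{On the large genus of Hurwitz numbers}. 2026. arXiv:2604.12880.

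\bibitem[BCD23]{BCD} V.~Bonzom, G.~Chapuy, and M.~Do\l\k{e}ga. \emph{$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral}. Int. Math. Res. Not. (2023).

\bibitem[ChD22]{ChD} G.~Chapuy and M.~Do\l\k{e}ga. \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}. Adv. Math. 409 (2022), 108645.

\bibitem[CD25]{CD} X.~Coulter and N.~Do. \emph{From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys--Murphy elements}. 2025. arXiv:2506.04002.

\bibitem[CDM25]{CDM} X.~Coulter, N.~Do, and E.~Moskovsky. \emph{Integration on complex Grassmannians, deformed monotone Hurwitz numbers, and interlacing phenomena}. Canad. J. Math. (2025). arXiv:2308.04015.

\bibitem[DS81]{DS} P.~Diaconis and M.~Shahshahani. \emph{Generating a random permutation with random transpositions}. Z. Wahrsch. Verw. Gebiete 57 (1981), 159--179.

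\bibitem[GGN14]{GGN} I.~P.~Goulden, M.~Guay-Paquet, and J.~Novak. \emph{Monotone Hurwitz numbers and the HCIZ integral}. Ann. Math. Blaise Pascal 21 (2014), 71--89.

\bibitem[HW20]{HW} J.~Haglund and A.~T.~Wilson. \emph{Macdonald polynomials and chromatic quasisymmetric functions}. Electron. J. Combin. 27 (2020).

\bibitem[KS97]{KS} F.~Knop and S.~Sahi. \emph{A recursion and a combinatorial formula for Jack polynomials}. Invent. Math. 128 (1997), 9--22.

\bibitem[Mac95]{Mac} I.~G.~Macdonald. \emph{Symmetric functions and Hall polynomials}. Second edition. Oxford University Press, 1995.

\bibitem[ZL26]{ZL} B.~Zuo and X.~Luo. \emph{Simple real zeros of genus-zero deformed monotone Hurwitz polynomials}. 2026. arXiv:2612.31266.

\end{thebibliography}

\end{document}
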